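\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Limits of free boundary minimal surfaces]{All or nothing: limits of free boundary minimal surfaces with many boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study limits of free boundary minimal surfaces of bounded genus and area, in any codimension, with no bound on the number of boundary components. Every limit supported in the boundary of the ambient manifold is a closed branched minimal surface of no larger genus. If the ambient boundary is strictly $2$-convex and all but boundedly many boundary curves shrink, we determine the structure of every limit. Each component is either a closed minimal surface in the boundary, or a piecewise minimal surface which reflects off the boundary along a finite graph. Thus concentration on the boundary is never partial. For embedded surfaces of genus zero in the three-ball we prove this with no assumption on the boundary curves: a limit is either the boundary sphere or has no mass on it.
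\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By the work of Fraser and Schoen \cite{FS}, extremal metrics for Steklov eigenvalues are induced by free boundary minimal surfaces in Euclidean balls. Confirming and extending a conjecture of Girouard and Lagac\'e \cite{GL}, Karpukhin and Stern \cite{KS} showed that the surfaces maximizing the first eigenvalue leave the interior of the ball when the genus is fixed and the number of boundary components tends to infinity. Their limit is a closed minimal surface in the sphere. The proof rests on the maximizing property, through the stability of isoperimetric inequalities for the Laplacian.

Other sequences of fixed genus behave differently. The surfaces of Folha, Pacard and Zolotareva \cite{FPZ} converge to a double disk. Those of Kapouleas and Zou \cite{KZ} desingularize chains of catenoidal annuli and disks which meet along circles on the sphere. Many more examples with a large number of boundary components are constructed in \cite{KKMS} and computed in \cite{CO}. The compactness theorems of Fraser--Li \cite{FL} and Ambrozio--Carlotto--Sharp \cite{ACS} do not apply to such sequences, since they require control of the full topology or of the spectrum of the Jacobi operator. In this paper we develop a compactness and regularity theory which does.

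\subsection{The structure of limits}
Throughout, $P$ is a smooth compact Riemannian manifold with boundary, of dimension at least three. A \emph{free boundary minimal surface} is a nonconstant weakly conformal harmonic map $u\colon N\to P$ from a compact connected Riemann surface with boundary, smooth up to $\partial N$, with $u(\partial N)\subset\partial P$ and normal derivative orthogonal to $\partial P$. Branch points and self-intersections are allowed. We consider a sequence $u_k\colon N_k\to P$ of such surfaces satisfying
\begin{equation}\label{hyp}
\mathrm{genus}(N_k)\leq\gamma,\qquad \sup_k\mathrm{Area}(u_k)<\infty .
\end{equation}
After passing to a subsequence, the associated varifolds converge to a varifold $V$. Nonorientable surfaces can be treated by passing to their double covers.

Our first result shows that the regularity of the limit found in \cite{KS} is a general fact, independent of eigenvalues and of the shape of $P$.

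\begin{theorem}\label{thm:A}
If $V$ is supported in $\partial P$, then $V$ is the varifold of a closed, possibly disconnected, branched minimal surface in $\partial P$ of total genus at most $\gamma$.
\end{theorem}

General limits also involve a two-dimensional analogue of periodic billiard trajectories.

\begin{definition}
A \emph{minimal polyhedron} is a nonconstant, weakly conformal Lipschitz map $u\colon X\to P$ from a closed connected Riemann surface with the following properties.
\begin{enumerate}
\item The set $\Gamma=u^{-1}(\partial P)$ is a finite graph with $C^1$ edges, and $u$ is harmonic on $X\setminus\Gamma$. The graph may be empty or contain closed curves.
\item The law of reflection holds along each open edge. That is, the projection of $u$ to $\partial P$ is $C^1$ across the edge, and locally $\mathrm{dist}(u,\partial P)=|f|$ for a $C^1$ function $f$ with $df\neq0$.
\end{enumerate}
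\end{definition}

The varifold of a minimal polyhedron has no mass on $\partial P$. We call the sequence $u_k$ \emph{tame} if there is an $m\geq0$ such that, once the $m$ longest boundary components of $N_k$ are discarded, the maximal length of the others tends to zero. The Steklov maximizers are tame with $m=0$, see \cite[Section 3]{KS}. Recall that $\partial P$ is \emph{strictly $2$-convex} if the sum of its two smallest principal curvatures is positive.

\begin{theorem}\label{thm:B}
Suppose that $\partial P$ is strictly $2$-convex and that $u_k$ is tame. Then $V=V_0+V_1$, where either term may vanish, and
\begin{enumerate}
\item $V_0$ is the varifold of a closed branched minimal surface in $\partial P$ of total genus at most $\gamma$;
\item $2V_1$ is a finite sum of varifolds of minimal polyhedra. If $m=0$, then so is $V_1$.
\end{enumerate}
\end{theorem}

The factor $2$ appears because an ordinary free boundary minimal surface becomes a minimal polyhedron after doubling.

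A nonconstant conformal map between closed surfaces is a branched covering, and branched minimal $2$-spheres in $\mathbb S^n$ have area in $4\pi\mathbb Z$ by \cite{Ba}. Hence the area absorbed by the boundary is quantized.

\begin{corollary}
In Theorem \ref{thm:B}, if $\dim P=3$, then the restriction of $V$ to each component of $\partial P$ is a constant integer multiple of that component. If $P=\mathbb B^{n+1}$ and $\gamma=0$, then $\|V\|(\mathbb S^n)\in4\pi\mathbb Z$.
\end{corollary}

\begin{remark}\label{rem:ex}
Stationarity and integrality of $V$ do not suffice for these conclusions. In $\mathbb B^3$, take the cap $\Sp\cap\{x_3\leq\frac12\}$ together with two copies of the flat disk $\{x_3=\frac12\}$. The tangential parts of the three conormals cancel. This integral varifold is therefore stationary with free boundary, yet it covers only a part of the sphere.
\end{remark}

For embedded surfaces of genus zero in $\mathbb B^3$ we exclude partial concentration without assuming tameness.

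\begin{theorem}\label{thm:C}
Let $V$ be a varifold limit of embedded free boundary minimal surfaces of genus zero in $\mathbb B^3$. Then either $V$ is the sphere $\Sp$ with multiplicity one, or $\|V\|(\Sp)=0$.
\end{theorem}

\subsection{Ideas of the proofs}
As in \cite{KS}, we fill the short boundary curves with disks of small total area. In place of spectral information, we use a Sobolev inequality on the filled surfaces whose constant does not depend on the number of holes. It gives equicontinuity and a bubble decomposition with no loss of area. The limit is a weakly conformal map which is harmonic in the interior of $P$, and in the tangential directions near $\partial P$. It may be viewed as a free boundary relative of the parametrized stationary varifolds of Pigati and Rivi\`ere \cite{PR}.

The main task is to understand the zero set of the depth $t=\mathrm{dist}(u,\partial P)$. A priori this is an arbitrary closed set. Where $t>0$ one has $\Delta t=-a$, and $a$ is positive by convexity. This equation alone has many compactly supported solutions. The additional information comes from conformality, which makes $(\partial t)^2$ continuous and gives it a $\db$-equation.

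From there we derive a monotonicity formula of the type introduced by Weiss \cite{W}. Our analysis is modeled on that of the unstable obstacle problem \cite{MW} and of unique continuation for sublinear equations \cite{SW,ST}. Weak reflection laws also appear in segregation problems \cite{TT}. In our setting $t$ need not be the absolute value of a solution of an equation, and $a$ is not known to be Lipschitz. We compensate for the latter with the exponential integrability of $\nabla a$ and a De Giorgi iteration. For Theorem \ref{thm:C} we show that holes of any size enter the monotonicity formula with a favorable sign.

\subsection{Discussion and open questions}
We have not been able to remove tameness from Theorem \ref{thm:B}, and we know of no sequence for which it fails.

\begin{oq}
Does every sequence satisfying \eqref{hyp} in a strictly $2$-convex manifold have a tame subsequence?
\end{oq}

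The bound on the genus is used in an essential way, which suggests a second question.

\begin{oq}
Is the varifold of Remark \ref{rem:ex} a limit of free boundary minimal surfaces of unbounded genus?
\end{oq}

\section{Preliminaries}

\subsection{The equations near the boundary}
Let $t$ be the distance to $\partial P$, and fix a smooth function $\tau\geq0$ on $P$ which equals $t$ near $\partial P$. In Fermi coordinates $(y,t)$ the metric is $dt^2+g_{ij}(y,t)dy^idy^j$. Put $\mathrm{II}_{ij}=-\frac12\partial_tg_{ij}$.

In a conformal coordinate $z$ on the domain, $\nabla$ and $\Delta=4\partial\db$ denote the Euclidean operators, and $D_r=\{|z|<r\}$. If $u=(y,t)$ is a free boundary minimal surface, then
\begin{equation}\label{eq:y}
\int g_{ij}\nabla y^i\cdot\nabla\varphi^j+\tfrac12(\partial_lg_{ij})(\nabla y^i\cdot\nabla y^j)\varphi^l=0
\end{equation}
for all bounded $\varphi\in W^{1,2}$ supported in the chart. Here $\varphi$ need not vanish on $\partial N$. The remaining component of the harmonic map equation is
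\begin{equation}\label{eq:t}
\Delta t=-a\quad\text{on }\{t>0\},\qquad a=\mathrm{II}_{ij}\nabla y^i\cdot\nabla y^j,
\end{equation}
and conformality reads
\begin{equation}\label{eq:conf}
(\partial t)^2=q,\qquad q:=-g_{ij}\partial y^i\partial y^j .
\end{equation}

\begin{definition}
A continuous $W^{1,2}$ map $u$ from a Riemann surface without boundary to $P$ is \emph{reflecting} if it is weakly conformal, harmonic on $u^{-1}(P\setminus\partial P)$, and satisfies \eqref{eq:y} near each point of $u^{-1}(\partial P)$.
\end{definition}

\begin{lemma}\label{lem:green}
Let $t\geq0$ be a continuous $W^{1,2}$ function with $\Delta t=-a$ on $\{t>0\}$, where $a\in L^1$. Then $\Delta t\geq-|a|$, and
\begin{equation}\label{eq:green}
\int\eta|\nabla t|^2=\int\eta at-t\nabla t\cdot\nabla\eta\qquad\text{for }\eta\in C_c^\infty .
\end{equation}
Suppose that $(t_k,a_k)$ are further such pairs, that $t_k\to t$ locally uniformly and weakly in $W^{1,2}_{loc}$, and that $a_kt_k\to at$ in $L^1_{loc}$. Then $t_k\to t$ strongly in $W^{1,2}_{loc}$.
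\end{lemma}

\begin{proof}
Test the equation with $\eta\min\{1,(t-\eps)^+/\eps\}$ and with $\eta(t-\eps)^+$, and let $\eps\to0$. The last statement holds because the right side of \eqref{eq:green} converges.
\end{proof}

\subsection{A Sobolev inequality}
Give a free boundary minimal surface $N$ its induced metric. The function $\tau\circ u$ has bounded Laplacian and outer normal derivative $-1$. The divergence theorem therefore gives
\begin{equation}\label{eq:trace}
\int_{\partial N}|f|\leq C\int_N|f|+\int_N|df|\,|d(\tau\circ u)|,
\end{equation}
with $C=C(P)$. In particular, the boundary length is at most $C$ times the area.

After an isometric embedding of $P$ in Euclidean space, $N$ has bounded mean curvature. The Michael--Simon inequality \cite{MS} then bounds $\|f\|_{L^2(N)}$ by a constant times $\int_N(|df|+|f|)+\int_{\partial N}|f|$. The finitely many branch points are handled by a cutoff. Combining this with \eqref{eq:trace}, we get
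\begin{equation}\label{eq:sob}
\|f\|_{L^2(N)}\leq C(P)\int_N(|df|+|f|).
\end{equation}

\section{Convergence to reflecting maps}\label{sec:conv}

No convexity is used in this section.

\subsection{Closing up the surfaces}
Let $u_k$ be tame. After passing to a subsequence and decreasing $m$, exactly $m$ boundary components have lengths bounded below. If $m>0$, glue two copies of $N_k$ along these curves, which we call \emph{seams}, and define $u_k$ on both copies. Denote the resulting surface by $\Omega_k$. If $m=0$, put $\Omega_k=N_k$.

To each component of $\partial\Omega_k$ attach, by arclength, a flat round disk with the same perimeter. We obtain a closed orientable surface $M_k$ of bounded genus, with area measure $\nu_k$. It is bi-Lipschitz to a smooth surface, since near a branch point it is bi-Lipschitz to a flat cone. By the measurable Riemann mapping theorem, its metric defines a complex structure.

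For large $k$, coning off in normal coordinates of $\partial P$ extends $u_k$ to a uniformly Lipschitz map $M_k\to P$ which sends the disks into $\partial P$. The perimeters of the disks have bounded sum and tend to zero uniformly. Hence
\begin{equation}\label{eq:caps}
\nu_k(M_k\setminus\Omega_k)+\int_{M_k\setminus\Omega_k}|du_k|^2\to0 .
\end{equation}

On a round disk $D$ of any radius, $\|f\|_{L^2(D)}\leq C\int_D|df|+C\int_{\partial D}|f|$. Summing over the disks and using \eqref{eq:trace}, we see that \eqref{eq:sob} holds on $M_k$ with a uniform constant. So there is $\eps_0>0$ such that
\begin{equation}\label{eq:S}
\|f\|_{L^2(\nu_k)}\leq C\int|df|\,d\nu_k\qquad\text{whenever }\nu_k(\supp f)\leq\eps_0 .
\end{equation}
For such $f$ with $0\leq f\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:S2}
\nu_k\{f=1\}\leq C\,\nu_k\{0<f<1\}\int|df|^2,
\end{equation}
and the last integral is conformally invariant.

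On a coordinate disk of measure at most $\eps_0$, this gives $\nu_k(D_r(x))\leq C\nu_k(D_{2r}(x)\setminus D_r(x))$. Iterating, we obtain locally
\begin{equation}\label{eq:morrey}
\int_{D_r(x)}|\nabla u_k|^2\leq C\nu_k(D_r(x))\leq Cr^{2\alpha}
\end{equation}
for some $\alpha>0$. By Morrey's lemma, $u_k$ is then locally bounded in $C^\alpha$.

\subsection{Decomposition of the domain}

\begin{lemma}\label{lem:dec}
Let $M_k$ be closed Riemann surfaces of bounded genus. Let $\nu_k$ be absolutely continuous measures of bounded mass which satisfy \eqref{eq:S2}. Along a subsequence, there are a closed, possibly disconnected, Riemann surface $X$, a finite set $Z\subset X$, and embeddings $\phi_k$ of an exhaustion of $X\setminus Z$ into $M_k$ such that:
\begin{enumerate}
\item the pulled-back complex structures converge smoothly;
\item $\phi_k^*\nu_k$ converges to a measure $\nu$ without atoms;
\item $\nu(X\setminus Z)=\lim\nu_k(M_k)$.
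\end{enumerate}
\end{lemma}

\begin{proof}
Mark a fixed number, at least three, of points on each $M_k$. Deligne--Mumford compactness \cite{Hu} provides $X,Z,\phi_k$ satisfying (1), and we may assume that $\phi_k^*\nu_k$ has a limit $\nu$. The part of $M_k$ corresponding to a small neighborhood of $Z$, with the marked points removed, consists of boundedly many cylinders $[0,L_k]\times\mathbb S^1$, where $L_k\to\infty$ or $L_k=\infty$.

Apply \eqref{eq:S2} to cutoffs across small dyadic annuli. It follows that each atom of $\nu$ has mass at least $\eps_0$, and that each component of $X$ has mass zero or at least $\eps_0$. We may therefore choose the subsequence and the marking to maximize the number of components on which $\nu$ has a nonzero nonatomic part. We claim that (2) and (3) then hold. Fix $\eps_1\ll\eps_0$.

If there is an atom, let $U_k$ be a small closed coordinate disk about it, whose double carries less than $\eps_1/2$ of the remaining mass of $\nu$.

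If mass is lost in a cylinder, let $U_k=[T,L_k-T]\times\mathbb S^1$. Here $T$ is so large that the ends of $X\setminus Z$ beyond $T-1$ have mass less than $\eps_1/2$. For large $k$, some unit disk centered in $U_k$ has measure greater than $\eps_1$. Indeed, otherwise every band of unit length in $U_k$ has measure at most $C\eps_1$. By \eqref{eq:S2}, a subcylinder of measure at most $\eps_0/2$ then has measure at most $C\eps_1<\eps_0/4$. By continuity, $\nu_k(U_k)\leq\eps_0/4$. Now \eqref{eq:S2}, with cutoffs at distance $T'$ from the ends and $T'\to\infty$, shows that no mass is lost.

In either case, let $r_k$ be the least radius for which some disk $D_{r_k}(x_k)$ with $x_k\in U_k$ has measure $\eps_1$. In the first case these disks shrink to the atom. In the second case $r_k\leq1$, and their distance from the ends of the cylinder tends to infinity.

Add $x_k$ and $x_k+r_k$ to the marking. The new limit contains the old components and a new sphere with coordinate $(z-x_k)/r_k$. In this coordinate every open unit disk has mass at most $\eps_1<\eps_0$, so there are no atoms. The closed unit disk about $0$ has mass at least $\eps_1$. This contradicts maximality.
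\end{proof}

\subsection{Strong convergence}

\begin{proposition}\label{prop:conv}
Along a subsequence, $u_k\circ\phi_k$ converges on $X\setminus Z$, locally uniformly and strongly in $W^{1,2}_{loc}$, to a reflecting map $u\colon X\to P$. The varifold of $u$ is $V$ if $m=0$, and $2V$ if $m>0$.
\end{proposition}

\begin{proof}
Using convergent holomorphic coordinates, we regard the $u_k$ locally as maps on a fixed disk. Since $\nu$ has no atoms, \eqref{eq:morrey} gives a locally uniform and weak $W^{1,2}$ limit $u$. Near a point with $u(x)\notin\partial P$, the maps $u_k$ are eventually harmonic, and they converge smoothly.

Near a point with $u(x)\in\partial P$, write $u_k=(y_k,t_k)$. Equation \eqref{eq:y} holds for $u_k$ with the integral taken over $\Omega_k$. Test it with $\eta(y_k-y)$, where $\eta$ is a cutoff. By uniform convergence and \eqref{eq:caps},
$$
\int\eta\,g_{ij}(u_k)\nabla y_k^i\cdot\nabla(y_k^j-y^j)\to0,
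$$
where the integral is now over the whole disk. Thus $y_k\to y$ strongly, $u$ satisfies \eqref{eq:y}, and $a_k\to a$ in $L^1_{loc}$. Since $t_k$ vanishes on the seams and on the attached disks, Lemma \ref{lem:green} shows that $t_k\to t$ strongly. Hence $u$ is weakly conformal, and the densities of $\nu_k$ converge to $\frac12|\nabla u|^2$ in $L^1_{loc}$.

In particular, \eqref{eq:S} passes to $\nu$, for Lipschitz $f$ supported away from $Z$ with $\nu(\supp f)<\eps_0$. Cutting off at distance $r$ from a point of $Z$ changes its right side by at most $C\|f\|_\infty\nu(D_{2r})^{1/2}$. So it also holds for $f$ whose support meets $Z$. Therefore \eqref{eq:morrey} holds for $u$ near $Z$, and $u$ extends continuously. The equations extend across $Z$ because points have zero capacity.

Strong $W^{1,2}$ convergence implies convergence of the associated varifolds. The last assertion follows from this, \eqref{eq:caps} and Lemma \ref{lem:dec}(3).
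\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We first show that the sequence is tame with $m=0$. Integrating by parts,
$$
\int_{N_k}|d(\tau\circ u_k)|^2\leq C\int_{N_k}\tau\circ u_k\to0 .
$$
Hence the planes of $V$ are tangent to $\partial P$. Since $V$ is stationary for vector fields tangent to $\partial P$, it is a stationary varifold in $\partial P$. By monotonicity $\|V\|(B_r)\leq Cr^2$, so $\|V\|$ vanishes on Lipschitz curves. For smooth $\eta\geq0$ on $P$, inequality \eqref{eq:trace} gives
$$
\limsup_k\int_{\partial N_k}\eta\circ u_k\leq C\int\eta\,d\|V\| .
$$
The longest boundary curves have bounded length, so their images subconverge to a Lipschitz curve. Taking $\eta=1$ near this curve with $\int\eta\,d\|V\|$ arbitrarily small, we see that their lengths tend to zero.

Proposition \ref{prop:conv} now represents $V$ by a reflecting map $u\colon X\to P$. The total genus of $X$ is at most $\gamma$, because the $\phi_k$ are embeddings. The map $u$ has no energy on $u^{-1}(P\setminus\partial P)$, so its nonconstant components lie in $\partial P$. There \eqref{eq:y} is the harmonic map equation for $\partial P$, and $u$ is a branched minimal immersion. \qed

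\section{Regularity of reflecting maps}\label{sec:reg}

The goal of this section is the following result, from which we then deduce Theorem \ref{thm:B}.

\begin{theorem}\label{thm:reg}
Suppose that $\partial P$ is strictly $2$-convex. Then a nonconstant reflecting map from a closed connected surface is either a branched minimal immersion into $\partial P$ or a minimal polyhedron.
\end{theorem}

\subsection{The equation for the depth}
We work near a point $z=0$ of $\Gamma=u^{-1}(\partial P)$, shrinking the coordinate disk when needed. By \eqref{eq:conf} we have $|\nabla t|\leq C|\nabla y|$, so \eqref{eq:y} gives $|\Delta y|\leq C|\nabla y|^2$. Continuous weak solutions of such systems are $C^{1,\alpha}$, see \cite[Chapter VI]{Gi}. Thus $u$ is Lipschitz and $|\db\partial y|\leq C|\partial y|$.

By the Hartman--Wintner lemma \cite{HW}, either $\partial y$ vanishes near $0$, or
$$
\partial y=z^\ell\xi,\qquad \ell\geq0,\quad \xi\text{ continuous},\quad\xi(0)\neq0 .
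$$
The same alternative holds for $\partial u$ away from $\Gamma$. So the set where $u$ is locally constant is open and closed, hence empty, and the first case does not occur.

Since $\db\xi$ is bounded, the Calder\'on--Zygmund inequality gives $\|\nabla\xi\|_{L^p}\leq Cp$ for $p\geq2$. Setting $\beta=2\ell+2$, we obtain
\begin{equation}\label{eq:b}
a=|z|^{\beta-2}b,\qquad b=4\mathrm{II}(\xi,\bar\xi),\qquad\|\nabla b\|_{L^p}\leq Cp\quad(p\geq2).
\end{equation}
Moreover $q=-z^{2\ell}g(\xi,\xi)$ belongs to $W^{1,p}$ for all $p<\infty$, and
\begin{equation}\label{eq:q}
\db q=-\tfrac a2\,\partial t .
\end{equation}
Indeed, on $\{t>0\}$ this follows from \eqref{eq:t} and \eqref{eq:conf}. Almost everywhere on $\Gamma$ we have $\nabla t=0$, hence $q=0$, hence $\nabla q=0$.

\begin{lemma}\label{lem:edge}
If $q(0)\neq0$, then near $0$ we have $t=|f|$, where $f\in C^1$ and $(\partial f)^2=q$.
\end{lemma}

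\begin{proof}
Write $z=x_1+ix_2$. After rotating the coordinate, $q$ has a continuous square root $\omega$ with $2\operatorname{Re}\omega\geq c>0$ on a small square. Then $|\partial_{x_1}t|\geq c$ almost everywhere, and everywhere on $\{t>0\}$. So $\Gamma$ is a null set, and $t$ has no positive local maximum on a horizontal line.

Consequently, on almost every horizontal segment of length $d$, the value of $t$ at one of the endpoints is at least $cd/2$. By continuity this holds on every horizontal segment. Each horizontal line therefore meets $\Gamma$ at most once. On lines close to $0$ the derivative $\partial_{x_1}t$ changes sign, so they meet $\Gamma$ exactly once. Thus $\Gamma$ is a continuous graph over the $x_2$-axis.

Put $f=t$ to the right of $\Gamma$ and $f=-t$ to the left. Then $f$ is Lipschitz and $\partial f=\omega$ almost everywhere, so $f\in C^1$.
\end{proof}

To study the zeros of $q$, put $Q=z^{2-2\beta}q$.

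\begin{lemma}\label{lem:Q}
One of the following holds as $z\to0$.
\begin{enumerate}
\item $q=cz^n(1+o(1))$, with $c\neq0$ and $0\leq n<2\beta-2$.
\item $Q=O(|z|^{-\eps})$ for every $\eps>0$, and for all small $z,z'\neq0$,
$$
|Q(z)-Q(z')|\leq C(1+|Q(z')|)^{1/2}\max\{|z/z'|,|z'/z|\}^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinate $w=s+i\theta=-\log z$ on the cylinder, and cut $Q$ off so that it vanishes for $s$ below a fixed value. By \eqref{eq:b} and \eqref{eq:q},
$$
|\db_wQ|\leq C(1+|Q|^{1/2}).
$$
Let $\sigma_*=\limsup_{s\to\infty}s^{-1}\log\max_\theta|Q|$. Since $q$ is bounded, $\sigma_*\leq2\beta-2$.

Suppose that $\sigma_*>0$, and choose a noninteger $\sigma\in(\sigma_*/2,\sigma_*)$. Convolving $\db_wQ$ with the fundamental solution $e^{\lfloor\sigma\rfloor w}/(\pi(1-e^{-w}))$, we write $Q$ as a holomorphic function plus $O(e^{\sigma s})$. The holomorphic part has a pole of order exactly $\sigma_*$ at $z=0$. This is (1).

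Suppose that $\sigma_*\leq0$. Fix $w'=s'+i\theta'$ and put $S=\sup|Q|e^{-|s-s'|}<\infty$. Then
$$
|\db_wQ|\leq C(1+\sqrt S)e^{|s-s'|/2}.
$$
Let $\langle Q\rangle(s)$ be the mean of $Q$ over $\theta$. We have $\langle Q\rangle'=2\langle\db_wQ\rangle$ and $Q-\langle Q\rangle=K*\db_wQ$, where
$$
\pi K=(1-e^{-w})^{-1}-\mathbf 1_{\{s>0\}} .
$$
This kernel is locally integrable and decays like $e^{-|s|}$. It follows that
$$
|Q(w)-Q(w')|\leq C(1+\sqrt S)e^{|s-s'|/2}.
$$
In particular $S\leq|Q(w')|+C(1+\sqrt S)$. Hence $S\leq C(1+|Q(w')|)$, which gives (2).
\end{proof}

In case (2) we have $g(\xi(0),\xi(0))=0$. The real and imaginary parts of $\xi(0)$ are then orthogonal and of equal length, so $b(0)>0$ by strict $2$-convexity. This is the only place where convexity is used. Integrating $|\nabla t|=2|q|^{1/2}$ from the origin, we conclude that in case (2)
\begin{equation}\label{eq:crude}
b\geq c>0,\qquad v:=|z|^{-\beta}t\leq C|z|^{-1/4}\qquad\text{near }0 .
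\end{equation}

\subsection{Monotonicity and unique continuation}
We use polar coordinates $z=re^{i\theta}$. Equation \eqref{eq:green} gives, for almost every $r$,
\begin{equation}\label{eq:G}
\int_{D_r}(|\nabla t|^2-at)=\int_0^{2\pi}rtt_r\,d\theta .
\end{equation}
Multiply \eqref{eq:q} by $z$, integrate over $D_r$ and take real parts. This gives
\begin{equation}\label{eq:P}
\int_0^{2\pi}(r^2t_r^2-t_\theta^2+2r^2at)\,d\theta=2\beta\int_{D_r}at+2\int_{D_r}|z|^{\beta-1}b_rt .
\end{equation}
Define
$$
h(r)=\int_0^{2\pi}v^2\,d\theta,\qquad W(r)=r^{-2\beta}\int_{D_r}(|\nabla t|^2-2at)-\beta h(r).
$$
By \eqref{eq:G},
\begin{equation}\label{eq:Wh}
W=\tfrac r2h'-r^{-2\beta}\int_{D_r}at .
\end{equation}
Now differentiate $W$. Use \eqref{eq:G} to eliminate $\int_{D_r}|\nabla t|^2$ and \eqref{eq:P} to eliminate $t_\theta^2$. The result is
\begin{equation}\label{eq:W'}
r^{2\beta+1}W'=2\int_0^{2\pi}(rt_r-\beta t)^2d\theta-2\int_{D_r}|z|^{\beta-1}b_rt .
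\end{equation}

In particular $W'\geq-e$, where
$$
e(r)=2r^{-2\beta}\int_{D_r}|z|^{2\beta-2}|\nabla b|\,v .
$$
Under \eqref{eq:crude}, H\"older's inequality with exponents $8$ and $8/7$ gives $e(r)\leq Cr^{-1/2}$. So the limit $W(0+)\in[-\infty,\infty)$ exists.

The next lemma is stated in a form which will also serve in Section \ref{sec:zero}.

\begin{lemma}\label{lem:iter}
Let $t\geq0$ be continuous with $\Delta t\geq-C|z|^{\beta-2}$, and define $v$ and $h$ as above. Given a function $p\geq v$, set
$$
\mu(r)=r^{-2\beta}\int_{D_r}|z|^{2\beta-2}p,\qquad I(R)=\int_0^R\mu(r)\frac{dr}r .
$$
Suppose that $I$ is finite and that, for all small $R$ and all $L\geq1$,
\begin{equation}\label{eq:I}
I(R)\leq C\Big(h(R)+\int_0^Rh\,\frac{dr}r+L\int_0^RI\,dr+e^{-cL}\Big).
\end{equation}
Then $p=0$ almost everywhere near $0$.
\end{lemma}

\begin{proof}
Let $E(\rho)=\int_{D_\rho}p|z|^{-2}$ and $J(\rho)=\int_0^\rho I\,dr$. By Fubini's theorem,
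$$
2\beta I(R)=\int_{D_R}p|z|^{-2}\big(1-(|z|/R)^{2\beta}\big).
$$
Hence $E(\rho)\to0$ as $\rho\to0$, and $J(\rho)\geq c\delta^2\rho E((1-\delta)\rho)$ for $0<\delta<\frac12$.

Let $\rho$ be small and assume that $E=E(\rho)>0$. Apply the mean value inequality to $t$ in the coordinate $\log z$, on disks of radius $\sigma=\delta E^{1/4}$. On $D_{(1-\delta)\rho}$ we obtain
$$
v\leq C(\sigma^{-2}E+\sigma^2)\leq C\delta^{-2}E^{1/2}.
$$
Therefore $\int_0^{(1-\delta)\rho}h\,dr/r\leq C\delta^{-2}E^{3/2}$. Since $J'=I$, Gronwall's inequality applied to \eqref{eq:I} gives
$$
J((1-\delta)\rho)\leq C\rho\,e^{CL\rho}\big(\delta^{-2}E^{3/2}+e^{-cL}\big).
$$
Choose $L$ so that $e^{-cL}=E^{3/2}$. If $\rho$ is below a fixed threshold, then $e^{CL\rho}\leq E^{-1/4}$. We arrive at
$$
E((1-\delta)^2\rho)\leq C\delta^{-4}E(\rho)^{5/4},
$$
with $C$ independent of $\rho$ and $\delta$.

Iterate this with $\delta_j=2^{-j-3}$, $j\geq0$. The radii stay above $\rho/2$, and the corresponding values satisfy $E_{j+1}\leq C16^jE_j^{5/4}$. If $E_0$ is small, then $E_j\to0$. Hence $E(\rho/2)=0$.
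\end{proof}

\begin{proposition}\label{prop:uc}
If \eqref{eq:crude} holds and $W(0+)\geq0$, then $t$ vanishes near $0$.
\end{proposition}

\begin{proof}
Take $p=v$ in Lemma \ref{lem:iter}. By \eqref{eq:Wh} and $W'\geq-e$,
$$
c\mu(r)\leq\tfrac r2h'(r)+\int_0^re .
$$
Since $h\geq0$, integration gives
$$
cI(R)\leq\tfrac12h(R)+\int_0^R\frac{dr}r\int_0^re<\infty .
$$
By \eqref{eq:b}, $|\nabla b|$ is exponentially integrable. So its $L^8$ norm on the set $\{|\nabla b|>L\}$ is at most $Ce^{-cL}$. Splitting $e$ accordingly,
$$
e(r)\leq2L\mu(r)+Ce^{-cL}r^{-1/2}.
$$
As $\int_0^r\mu\leq rI(r)$, inequality \eqref{eq:I} follows.
\end{proof}

\subsection{Blow-up analysis}

\begin{proposition}\label{prop:vertex}
Suppose that $t$ does not vanish identically near $0$. Then $q\neq0$ at all points of $\Gamma\setminus\{0\}$ close to $0$. Moreover, $z^2q/|z^2q|\to-1$ as $z\to0$ in $\Gamma\setminus\{0\}$.
\end{proposition}

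\begin{proof}
Let $z_j\to0$ in $\Gamma\setminus\{0\}$ and $r_j=|z_j|$. It suffices to prove the claims along a subsequence, so we assume that $z_j/r_j\to z_0$. Put $t_j(z)=t(r_jz)/\kappa_j$ and $q_j=(\partial t_j)^2$, where $\kappa_j$ is chosen as follows.
\begin{enumerate}
\item[(a)] In case (1) of Lemma \ref{lem:Q}, $\kappa_j=r_j^{1+n/2}$.
\item[(b)] In case (2) with $|Q(z_j)|\to\infty$, $\kappa_j=r_j^\beta|Q(z_j)|^{1/2}$.
\item[(c)] In case (2) with $Q(z_j)$ bounded, $\kappa_j=r_j^\beta$.
\end{enumerate}
By Lemma \ref{lem:Q} and \eqref{eq:q}, both $q_j$ and $\db q_j$ are locally bounded on $\mathbb C$. So we may assume that $t_j\to t_0$ and $q_j\to q_0\in W^{1,2}_{loc}$ locally uniformly.

On $\{t_0>0\}$ we have $\Delta t_0=0$ in cases (a) and (b), and $\Delta t_0=-b(0)|z|^{\beta-2}$ in case (c). By Lemma \ref{lem:green} the convergence of $t_j$ is strong, so $q_0=(\partial t_0)^2$. We claim that $t_0$ is homogeneous and that $q_0(z_0)\neq0$.

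In cases (a) and (b), Lemma \ref{lem:Q} gives $q_0=cz^n$ with $c\neq0$, where $n=2\beta-2$ in case (b). Identities \eqref{eq:Wh} and \eqref{eq:W'} hold for $t_0$ with $a=0$ and with $\beta$ replaced by $\beta'=1+n/2$. Since $|\nabla t_0|^2=4|c|r^n$, they give
$$
\tfrac r2h'=W=\mathrm{const}-\beta'h .
$$
As $h$ is bounded, it is constant. Thus $W'=0$, and $t_0$ is homogeneous of degree $\beta'$.

In case (c), $W(r_j)$ is bounded, so $W(0+)$ is finite. Integrating \eqref{eq:W'} then shows that $t_0=r^\beta f(\theta)$. Proposition \ref{prop:uc} gives $W(0+)<0$, so $f\not\equiv0$. Consider the continuous function
$$
G=4r^{2-2\beta}|q_0|+2b(0)r^{-\beta}t_0\in W^{1,2}_{loc}(\mathbb C\setminus\{0\}),
$$
which equals $f'^2+\beta^2f^2+2b(0)f$ almost everywhere. It is locally constant on $\{t_0>0\}$, because $f''+\beta^2f=-b(0)$ there. It vanishes almost everywhere on $\{t_0=0\}$. Hence $\nabla G=0$ almost everywhere, and $G$ is a positive constant. Since $t_0(z_0)=0$, we get $q_0(z_0)\neq0$.

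This proves the claim. By homogeneity, $4z^2q_0=(r\partial_rt_0-i\partial_\theta t_0)^2$ is real and nonpositive wherever $t_0=0$. Thus $z_0^2q_0(z_0)<0$, and the proposition follows from the uniform convergence of $q_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We have $q=0$ on the interior of $\Gamma$. By Proposition \ref{prop:vertex}, this interior has no boundary points. If it is the whole surface, then $u$ is a weakly conformal harmonic map into $\partial P$.

Otherwise Proposition \ref{prop:vertex} applies at every point of $\Gamma$, so $q$ has finitely many zeros on $\Gamma$. Away from them, Lemma \ref{lem:edge} shows that $\Gamma$ is a $C^1$ curve along which the law of reflection holds. Its tangent vectors $\zeta$ are characterized by $q\zeta^2<0$.

Near a zero of $q$, Proposition \ref{prop:vertex} therefore shows that $\Gamma$ is transverse to all small circles about that point. So in a small disk it consists of finitely many arcs issuing from the center. Hence $\Gamma$ is a finite graph.
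\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
If $m=0$, combine Proposition \ref{prop:conv} with Theorem \ref{thm:reg}. If $m>0$, the same results describe $2V$, and it remains to identify $V_0$, the restriction of $V$ to $\partial P$.

Let $X'$ be a component of $X$ on which $u$ is a branched minimal immersion into $\partial P$. We claim that the seams eventually avoid $\phi_k(K)$ for every compact $K\subset X'\setminus Z$.

The images of the seams subconverge to a finite union of Lipschitz curves, whose preimage in $X'$ is a closed null set. Moreover, $\tau\circ u_k\to0$ in $W^{1,2}_{loc}(X'\setminus Z)$. Apply \eqref{eq:trace} to a cutoff around this null set. It follows that the length of the seams inside any compact set $K'\subset X'\setminus Z$ tends to zero.

Take $K'$ with $K$ in its interior. The seams have lengths bounded below, so a seam which meets $K$ must leave $K'$. It then contains an arc from $K$ to $\partial K'$ whose length tends to zero. In the limit, $u$ would be constant on a nontrivial continuum. This is impossible for a branched immersion, and the claim follows.

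Thus, along a subsequence, each such $X'$ is a limit of regions lying in just one of the two copies of $N_k$, with its short boundary curves filled. Minimal polyhedra have no mass on $\partial P$, and no area is lost. So $V_0$ is the sum of the varifolds of those $X'$ which come from the first copy. Their compact subsets away from $Z$ embed disjointly in a surface of genus at most $\gamma$, which bounds their total genus. Finally, $2V-2V_0$ is the sum of the polyhedral components. \qed

\section{Embedded surfaces of genus zero}\label{sec:zero}

We now prove Theorem \ref{thm:C}. We may assume that the surfaces $N_k\subset\mathbb B^3$ are not flat disks. By McGrath and Zou \cite{MZ}, each $N_k$ is then a radial graph over a domain in $\Sp$, and has area less than $4\pi$.

\subsection{The limiting equations}
This time we fill \emph{all} boundary curves, using the complement $H_k\subset\Sp$ of the radial projection of $N_k$. The resulting sphere $M_k$ has a Lipschitz metric, hence $C^{1,\alpha}$ isothermal coordinates. Its inclusion $u_k$ into $\mathbb B^3$ is conformal. The Michael--Simon inequality on $H_k$, together with \eqref{eq:trace}, gives \eqref{eq:S}. So Lemma \ref{lem:dec} applies, and $u_k\to u$ locally uniformly on $X\setminus Z$, and smoothly where $|u|<1$.

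Near a point with $|u|=1$, put $t_k=1-|u_k|$. Let $y_k$ be the radial projection of $u_k$, written in a complex coordinate in which the round metric is $\lambda(y)^2|dy|^2$. We orient $M_k$ so that $|\db y_k|\leq|\partial y_k|$. Define
$$
\xi_k=\partial y_k\ \text{ on }N_k,\qquad\xi_k=\tfrac12\partial y_k\ \text{ on }H_k .
$$
The map $y_k$ is holomorphic on $H_k$, and its normal derivative from the side of $N_k$ vanishes along $\partial H_k$. Therefore $\xi_k$ is \emph{continuous} across $\partial H_k$. It follows that $|\db\xi_k|\leq C|\xi_k|^2$ on the whole disk.

The $L^2$ norm of $\xi_k$ is uniformly small on small disks. Hence $\xi_k$ is locally uniformly bounded: otherwise, rescaling at suitable almost-maximum points would give equicontinuous functions of modulus one at the origin with arbitrarily small $L^2$ norm. Consequently $u_k$ is uniformly Lipschitz, $\|\nabla\xi_k\|_{L^p}\leq Cp$, and $\xi_k\to\xi$ with $|\db\xi|\leq C|\xi|$. As in Section \ref{sec:reg}, on each component of $X$ either $\nu=0$, or the zeros of $\xi$ are isolated. We discard the components of the first kind, and work on disks where $\xi\neq0$.

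Put $b_k=2(1-t_k)\lambda^2|\xi_k|^2\geq c>0$. On $N_k$ we have
$$
a_k=b_k+2(1-t_k)\lambda^2|\db y_k|^2,\qquad|\partial t_k|^2=(1-t_k)^2\lambda^2|\partial y_k||\db y_k| .
$$
Thus $0\leq a_k-b_k\leq\min\{b_k,C|\nabla t_k|^2\}$ on $N_k$, and $|\nabla t_k|^2=2b_k$ on $\partial H_k$.

The measure $\Delta t_k+a_k\mathbf 1_{N_k}$ is $|\nabla t_k|$ times arclength on $\partial H_k$. So the sets $H_k$ have locally bounded perimeter. They subconverge to a set $H$, with indicator function $\chi$, such that
\begin{equation}\label{eq:per}
\mathrm{Per}(H;D_r)\leq C\Big(r^2+\sup_{D_{2r}}t\Big).
\end{equation}
By Lemma \ref{lem:green}, $t_k\to t$ strongly in $W^{1,2}_{loc}$. The limits $a,b$ satisfy the same inequalities as $a_k,b_k$ on $\{t>0\}$, and $\|\nabla b\|_{L^p}\leq Cp$.

For a compactly supported vector field $Y$, integrate the divergence of $|\nabla t_k|^2Y-2(Y\cdot\nabla t_k)\nabla t_k$ over $N_k$. Since $|\nabla t_k|^2=2b_k$ on $\partial H_k$, the boundary term equals $2\int_{H_k}\dv(b_kY)$. In the limit,
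\begin{multline}\label{eq:P2}
\int|\nabla t|^2\dv Y-2\nabla Y(\nabla t,\nabla t)\\
=2\int(t+\chi)\dv(bY)+O\Big(\int|Y||\nabla t|^2\Big).
\end{multline}

\subsection{Monotonicity in the presence of holes}
Center the coordinate at a zero of $t$, and take $\beta=2$ in the definitions of $v$ and $h$. Put
$$
F(r)=r^{-4}\int_{D_r}|\nabla t|^2,\qquad W(r)=F(r)-2r^{-4}\int_{D_r}b(t+\chi)-2h(r).
$$
By \eqref{eq:G},
\begin{equation}\label{eq:FW}
F=\tfrac r2h'+2h+r^{-4}\!\int_{D_r}at,\qquad W=\tfrac r2h'-r^{-4}\!\int_{D_r}\big((2b-a)t+2b\chi\big).
\end{equation}

Repeat the derivation of \eqref{eq:W'}, using \eqref{eq:P2} with radial $Y$ in place of \eqref{eq:P}, and using $t\leq Cr$ on $D_r$. We find
$$
r^5W'\geq2\int_0^{2\pi}(rt_r-2t)^2d\theta+4\int_{D_r}b\chi-r^5e(r),
$$
where now
$$
e(r)=CF(r)+Cr^{-4}\int_{D_r}|\nabla b|(t+\chi).
$$
The main term contributed by the holes is nonnegative, so $W'\geq-e$.

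Call the center \emph{flat} if $v$ is bounded, $H$ has density zero there, and $\liminf_{r\to0}W(r)\geq0$.

\begin{lemma}\label{lem:flat}
The set of flat points is closed, and $t=\chi=0$ almost everywhere near each flat point. Almost every point of $\{t=0\}\setminus H$ is flat.
\end{lemma}

\begin{proof}
\emph{Closedness.} At a flat point let $S=1+\sup_{D_{2r_0}}v$, where $r_0$ is small, and let $r\leq r_0$. By \eqref{eq:green}, $F\leq CS^2$. By \eqref{eq:per} and the relative isoperimetric inequality, one of $D_r\cap H$ and $D_r\setminus H$ has area at most $CS^2r^4$. For $r\leq c/S$ it is the first, by continuity in $r$ and the density assumption. For $r\geq c/S$ the same bound is trivial. Thus $|D_r\cap H|\leq CS^2r^4$.

H\"older's inequality now gives $e\leq CS^2r^{-1/2}$, so $W\geq-CS^2\sqrt r$. Since $a\leq2b$, it follows from \eqref{eq:FW} that
$$
h(r)\leq h(r_0)+CS^2\sqrt{r_0}.
$$
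As $\Delta t\geq-C$, we have $\sup_{D_{r/2}}t\leq Cr^2(1+\sqrt{h(r)})$. Therefore
$$
S^2\leq C(r_0)+C\sqrt{r_0}\,S^2 .
$$
Fixing $r_0$ small, we bound $S$ locally uniformly in the flat point. The resulting estimates $t\leq C|z|^2$, $|D_r\cap H|\leq Cr^4$ and $W\geq-C\sqrt r$ pass to limits of the center.

\emph{Vanishing.} At a flat point we apply Lemma \ref{lem:iter} with $p=(t+\chi)|z|^{-2}$. The second identity in \eqref{eq:FW} gives
$$
c\mu(r)\leq\tfrac r2h'+CrF+\int_0^re ,
$$
so $I$ is finite. As in Proposition \ref{prop:uc},
$$
e\leq CF+CL\mu+Ce^{-cL}r^{-1/2}.
$$
The first identity in \eqref{eq:FW} gives
$$
\int_0^rF\leq Cr\Big(h(r)+\int_0^rh\,\frac{ds}s+I(r)\Big).
$$
Integrate the inequality for $\mu$ against $dr/r$, insert the last two estimates, and absorb the term $CR\,I(R)$. This yields \eqref{eq:I}, so $t=\chi=0$ near the center.

\emph{Typical points.} Since $\Delta t$ is a measure, $\nabla t$ is differentiable in the $L^1$ sense almost everywhere \cite{ABC}. At almost every zero of $t$, the mean of $|\nabla t|$ over $D_r$ is therefore $o(r)$. By the Poincar\'e inequality, the mean of $t$ is $o(r^2)$. The mean value inequality on disks of radius $\eps r$ gives $\sup_{D_r}t=o(r^2)$, and then $F\to0$ by \eqref{eq:green}.

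The perimeter measure of $H$ is singular, so $\mathrm{Per}(H;D_r)=o(r^2)$ at almost every point. Hence $|D_r\cap H|=o(r^4)$ at almost every point outside $H$. Where all these properties hold, $W(0+)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $X^*$ be the complement in $X$ of $Z$ and of the zeros of $\xi$. It carries all of $\nu$, and it meets each component of $X$ in a connected set. By Lemma \ref{lem:flat}, the flat points form an open and closed subset of $X^*$.

If there are no flat points, then $\{t=0\}\setminus H$ is a null set. The area densities of $N_k$ are locally uniformly bounded on $X^*$, and no area is lost. So the limiting area of $N_k\cap\{t_k<\eps\}$ tends to zero with $\eps$. That is, $\|V\|(\Sp)=0$.

Otherwise $t=\chi=0$ on a whole component. There $\nabla t_k\to0$ in $L^2_{loc}$, hence also $\db y_k\to0$. So $u$ is a nonconstant holomorphic map to $\Sp$ of finite energy, and it has area at least $4\pi$. Since $\chi=0$, this area comes from $N_k$, and $\|V\|(\Sp)\geq4\pi$. The total mass of $V$ is at most $4\pi$, so $V$ is supported in $\Sp$. By Theorem \ref{thm:A}, it is the sphere with multiplicity one. \qed

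\end{document}
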